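\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem~A}
\numberwithin{equation}{section}

\begin{document}

\title[Wandering domains and the three circles theorem]{Multiply connected wandering domains and the three circles theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a multiply connected wandering domain of a transcendental entire function $f$, and let $z_0\in U$. Bergweiler, Rippon and Stallard proved that $\log|f^n(z)|/\log|f^n(z_0)|$ converges in $U$ to a non-constant positive harmonic function, and that the images of $U$ contain very large annuli which absorb every orbit in $U$. We give a short proof of these results. It consists of one elementary growth estimate and two applications of Hadamard's three circles theorem, the first giving non-constancy and the second convergence. It needs no Wiman--Valiron theory, no minimum modulus estimates on annuli and no prior knowledge that the images of $U$ contain annuli.
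\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$. The {\it Fatou set} $F(f)$ is the largest open set on which $(f^n)$ is normal, and the {\it Julia set} is $J(f)=\C\setminus F(f)$. We refer to \cite{wB93} for the basic theory, from which we need the fact that periodic points are dense in $J(f)$ \cite[Theorem~4]{wB93}. Given a component $U$ of $F(f)$, we write $U_n$ for the component containing $f^n(U)$. If the $U_n$ are all distinct, then $U$ is called a {\it wandering domain}.

Such domains do not occur for rational functions, by Sullivan's theorem \cite{dS85}. The first example for an entire function was found by Baker \cite{iB76}, and it is multiply connected. Baker also established the following general result; see \cite{iB75} and \cite[Theorem~3.1]{iB84}.

\begin{thma}
Every multiply connected Fatou component $U$ of a transcendental entire function is a wandering domain. The components $U_n$ are bounded, and $\dist(0,U_n)\to\infty$ as $n\to\infty$.
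\end{thma}

The behaviour of orbits within such a domain was determined by Bergweiler, Rippon and Stallard \cite{BRS}. The purpose of this paper is to give a simple proof of their main theorem \cite[Theorem~1.1]{BRS}, which is as follows.

\begin{theorem}\label{harmonic}
Suppose that $U$ is a multiply connected wandering domain of a transcendental entire function $f$, and that $z_0\in U$. Then the limit
\[
h(z)=\lim_{n\to\infty}\frac{\log|f^n(z)|}{\log|f^n(z_0)|}
\]
exists locally uniformly in $U$. The function $h$ is positive, harmonic and non-constant, and $h(z_0)=1$.
\end{theorem}

Along the way we prove \cite[Theorem~1.2]{BRS}. This improves a theorem of Zheng \cite{jhZ06}, according to which $U_n$ contains, for large $n$, a round annulus whose modulus tends to infinity with~$n$. We write
\[
A(r,R)=\{z:r<|z|<R\}\quad\text{and}\quad r_n=|f^n(z_0)|.
\]

\begin{theorem}\label{annuli}
Let $f$, $U$ and $z_0$ be as in Theorem~\ref{harmonic}, and let $D\subset U$ be an open neighbourhood of $z_0$. Then there is a constant $\alpha>0$ such that
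\[
U_n\supset f^n(D)\supset A(r_n^{1-\alpha},r_n^{1+\alpha}),\;\;\text{for all large } n.
\]
\end{theorem}

So, for large $n$, there is a largest annulus about $0$ that lies in $U_n$ and contains $f^n(z_0)$. We denote it by $B_n=A(r_n^{a_n},r_n^{b_n})$. These annuli are absorbing \cite[Theorem~1.3]{BRS}, as can be read off from the two theorems above.

\begin{theorem}\label{absorb}
Let $f$, $U$ and $z_0$ be as in Theorem~\ref{harmonic}, and put
\[
C_n=A\bigl(r_n^{a_n+2\pi\delta_n},r_n^{b_n(1-3\pi\delta_n)}\bigr),\;\;\text{where }\delta_n=1/\sqrt{\log r_n}.
\]
If $K\subset U$ is compact, then $f^n(K)\subset C_n\subset B_n$ for all large $n$.
\end{theorem}

These results have been applied to permutable entire functions \cite{BeRS}, to the fast escaping set \cite{dS13} and to the hyperbolic geometry of orbits \cite{gF22}. For meromorphic functions, the size of annuli in wandering domains is studied in \cite{jhZ17}. In that setting Ferreira and Rempe \cite{FR} construct absorbing topological annuli and a positive harmonic function by a different method, based on limits of groups of deck transformations. They also describe an unpublished approach of Shishikura to absorbing annuli, which uses collars around short geodesics.

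The closest work to ours is the original proof in \cite[Sections~2--4]{BRS}. This has four preliminary ingredients:
\begin{itemize}
\item[(a)] Zheng's theorem;
\item[(b)] Eremenko's construction \cite{aE89} of points that escape as fast as the iterated maximum modulus, which rests on Wiman--Valiron theory;
\item[(c)] a convexity inequality for the maximum modulus of $f^n$, uniform in $n$, which is deduced from~(b);
\item[(d)] a comparison of the minimum and maximum modulus on annuli.
\end{itemize}
We use none of these. The role of (a), (b) and (c) is taken by one observation, Lemma~\ref{growth}: for a fixed large $n$, the logarithmic growth of $f^{m-n}$ on the unit circle is negligible compared with $\log r_m$. The inner circle in Hadamard's theorem then contributes nothing in the limit. We avoid (d) by proving Theorem~\ref{annuli} first. It shows that the whole circle $\{z:|z|=r_n\}$ is covered by the image of a small disc about $z_0$, and on that disc Harnack's inequality controls all later iterates at once.

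Three ideas are retained from \cite{BRS}. These are the use of Harnack's theorem to extract limit functions, the passage from $\log f^n$ to annuli \cite[Lemma~4.2]{BRS}, and the principle that convexity makes the quotients in Theorem~\ref{harmonic} almost monotonic \cite[Lemma~4.3]{BRS}. Everything that we need from them is proved below.

Section~2 contains the growth estimate. Theorems~\ref{harmonic} and~\ref{annuli} are proved in Section~3, and Theorem~\ref{absorb} is deduced in Section~4.

\section{An estimate for the maximum modulus}

From now on $f$, $U$ and $z_0$ are as in Theorem~\ref{harmonic}. By Theorem~A, there exists $N\in\N$ such that $|f^n|>1$ in $U$ for $n\ge N$, and we consider only such~$n$. The functions
\[
h_n(z)=\frac{\log|f^n(z)|}{\log r_n},\;\;z\in U,
\]
are positive and harmonic, with $h_n(z_0)=1$. Hence Harnack's inequality and Harnack's theorem \cite[Section~1.3]{tR95} give the following:
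\begin{itemize}
\item[(H1)] for each compact $K\subset U$ there is a constant $C$ such that $1/C\le h_n\le C$ on $K$, for all $n$;
\item[(H2)] for each $\eta>0$ there is a disc $D\subset U$ about $z_0$ such that $h_n\le 1+\eta$ in $D$, for all $n$;
\item[(H3)] every subsequence of $(h_n)$ has a further subsequence that converges locally uniformly in $U$ to a positive harmonic function.
\end{itemize}

For an entire function $g$, let $M(r,g)=\max_{|z|=r}|g(z)|$. We use Hadamard's three circles theorem \cite[Section~5.3]{eT39} in this form: if $g$ is entire, $c\in\C$ and $0<s<|z-c|<t$, then
\begin{equation}\label{three}
\log|g(z)|\le \log^+\max_{|\zeta-c|=s}|g(\zeta)|+\theta\,\log\max_{|\zeta-c|=t}|g(\zeta)|,
\end{equation}
where $\log^+x=\max\{\log x,0\}$ and
\[
\theta=\frac{\log(|z-c|/s)}{\log(t/s)}\in(0,1).
\]

Since $U$ is multiply connected, it contains a Jordan curve $\gamma$ whose interior $G$ meets $\partial U\subset J(f)$. We fix such a curve and put $\rho_k=\min_\gamma|f^k|$, so that $\rho_k\to\infty$ by Theorem~A. The disc $\{\zeta:|\zeta|<\rho_k\}$ does not meet $\partial f^k(G)$, because $\partial f^k(G)\subset f^k(\gamma)$. For large $k$ it does meet $f^k(G)$, because $G$ contains a periodic point. Therefore
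\begin{equation}\label{cover}
f^k(G)\supset\{\zeta:|\zeta|<\rho_k\},\;\;\text{for large }k.
\end{equation}

\begin{lemma}\label{growth}
For every sufficiently large $n$,
\[
\log^+M(1,f^{m-n})=o(\log r_m)\;\;\text{as }m\to\infty.
\]
\end{lemma}

\begin{proof}
Let $C$ be the constant in (H1) for $K=\gamma$. By \eqref{cover} and the maximum principle, for large $k$ and all $j\in\N$,
\begin{equation}\label{shift}
\log M(\rho_k,f^j)\le\max_\gamma\log|f^{k+j}|\le C\log r_{k+j}.
\end{equation}
Take $j=1$. Since $\log r_k\le C\log\rho_k$ and $f$ is transcendental, we obtain
\begin{equation}\label{fast}
\frac{\log r_{k+1}}{\log r_k}\ge\frac1{C^2}\,\frac{\log M(\rho_k,f)}{\log\rho_k}\to\infty\;\;\text{as }k\to\infty.
\end{equation}
Now fix $k$ such that \eqref{shift} holds and $\rho_k>1$, and let $n>k$. Taking $j=m-n$ in \eqref{shift} and then using \eqref{fast}, we find that
\[
\log^+M(1,f^{m-n})\le C\log r_{m-(n-k)}=o(\log r_m)\;\;\text{as }m\to\infty.\qedhere
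\]
\end{proof}

{\it Remark}\;\;The rapid growth of $(r_k)$ is well known; compare \cite{RS00}. This is the only step that uses the growth of a transcendental function.

\section{Proofs of Theorems~\ref{harmonic} and~\ref{annuli}}

We first apply the three circles theorem to circles about a zero of an iterate.

\begin{lemma}\label{nonconstant}
No subsequence of $(h_n)$ converges locally uniformly in $U$ to a constant.
\end{lemma}

\begin{proof}
Fix $n$ so large that Lemma~\ref{growth} applies and that $f^n$ has a zero $c\in G$, which is possible by \eqref{cover}. Put $t=\dist(c,\gamma)$. The circle $\{\zeta:|\zeta-c|=t\}$ lies in $\overline G$ and touches $\gamma$, so there exists $z\in U$ with $0<|z-c|<t$. Choose $s\in(0,|z-c|)$ so small that $|f^n(\zeta)|\le1$ for $|\zeta-c|=s$. For $m>n$, the maximum principle gives
\[
\max_{|\zeta-c|=s}|f^m(\zeta)|\le M(1,f^{m-n})\quad\text{and}\quad
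\max_{|\zeta-c|=t}|f^m(\zeta)|\le\max_\gamma|f^m|.
\]
Apply \eqref{three} to $g=f^m$ and divide by $\log r_m$. By Lemma~\ref{growth},
\[
h_m(z)\le o(1)+\theta\max_\gamma h_m\;\;\text{as }m\to\infty,
\]
where $\theta<1$ does not depend on $m$. A constant limit function would equal~$1$, its value at $z_0$, and so would give $1\le\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{annuli}]
We may assume that $D$ is a disc. As $f^n$ has no zeros in $D$, we can write
\[
f^n(z)=f^n(z_0)\exp\bigl(g_n(z)\log r_n\bigr),\;\;\text{for }z\in D,
\]
where $g_n$ is analytic and $g_n(z_0)=0$. Then $\Re g_n=h_n-1>-1$, so $(g_n)$ is normal in $D$.

We claim that there exists $\alpha>0$ such that $g_n(D)\supset\{w:|w|<2\alpha\}$ for all large $n$. If not, then there are $n_k\to\infty$ and $w_k\to0$ with $w_k\notin g_{n_k}(D)$. We may assume that $(g_{n_k})$ converges locally uniformly in $D$ and, by (H3), that $(h_{n_k})$ does so in $U$. The functions $g_{n_k}-w_k$ have no zeros, while their limit vanishes at $z_0$. By Hurwitz's theorem this limit is identically~$0$. Thus the harmonic function $\lim h_{n_k}$ equals~$1$ in $D$, and hence in $U$. This contradicts Lemma~\ref{nonconstant} and proves the claim.

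In particular, for large $n$, the set $g_n(D)$ contains the square $\{w:|\Re w|<\alpha,\ |\Im w|<\alpha\}$. Once $\alpha\log r_n>\pi$, the function $w\mapsto f^n(z_0)\exp(w\log r_n)$ maps this square onto $A(r_n^{1-\alpha},r_n^{1+\alpha})$.
\end{proof}

Next we apply the three circles theorem to circles about the origin.

\begin{proof}[Proof of Theorem~\ref{harmonic}]
Let $z\in U$ and suppose first that $\liminf_{n\to\infty}h_n(z)<1$. Given $\eta>0$, take a disc $D$ as in (H2). Let $n$ be any index with $h_n(z)<1$ which is so large that Lemma~\ref{growth} applies and that $f^n(D)\supset\{\zeta:|\zeta|=r_n\}$; the latter holds for all large $n$ by Theorem~\ref{annuli}. Then, for $m>n$,
\[
\log M(r_n,f^{m-n})\le\sup_D\log|f^m|\le(1+\eta)\log r_m.
\]
Since $1<|f^n(z)|<r_n$, we can apply \eqref{three} to $g=f^{m-n}$ at the point $f^n(z)$, with $c=0$, $s=1$ and $t=r_n$. Here $\theta=h_n(z)$, so
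\[
\log|f^m(z)|\le\log^+M(1,f^{m-n})+h_n(z)(1+\eta)\log r_m.
\]
Dividing by $\log r_m$ and using Lemma~\ref{growth}, we obtain
\[
\limsup_{m\to\infty}h_m(z)\le(1+\eta)h_n(z).
\]
Now let $n\to\infty$ through a sequence on which $h_n(z)$ tends to its lower limit, and then let $\eta\to0$. It follows that $(h_n(z))$ converges. The limit is positive, by (H1).

Suppose next that $\limsup_{n\to\infty}h_n(z)>1$. The base point $z_0\in U$ was arbitrary, and interchanging $z$ and $z_0$ replaces $h_n(z)$ by $1/h_n(z)$. So, by the first case, $1/h_n(z)$ tends to a positive limit, and again $(h_n(z))$ converges. If neither case occurs, then $h_n(z)\to1$.

Thus $(h_n)$ converges pointwise in $U$ to a function $h$ with $h(z_0)=1$. By (H3), the convergence is locally uniform and $h$ is positive and harmonic. By Lemma~\ref{nonconstant}, $h$ is not constant.
\end{proof}

\section{Proof of Theorem~\ref{absorb}}

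Since $h$ is harmonic and non-constant, $I=h(U)$ is an open interval in $(0,\infty)$, and $1\in I$. Let $l\in I$, say $l=h(w)$. Theorem~\ref{annuli}, with base point $w$, provides $\alpha>0$ such that
\[
U_n\supset A\bigl(r_n^{(1-\alpha)h_n(w)},r_n^{(1+\alpha)h_n(w)}\bigr),\;\;\text{for large }n.
\]
As $h_n(w)\to l$, it follows that, for large $n$, the domain $U_n$ contains all the circles $\{\zeta:|\zeta|=r_n^x\}$ with $|x-l|<\alpha l/2$. A compact subinterval of $I$ is covered by finitely many of these intervals of exponents. Hence, whenever $s<t$ and $[s,t]\subset I$,
\begin{equation}\label{levels}
U_n\supset A(r_n^s,r_n^t),\;\;\text{for large }n.
\end{equation}

Now let $K\subset U$ be compact, and choose $[s,t]\subset I$ with $h(K)\cup\{1\}\subset(s,t)$. By \eqref{levels} and the maximality of $B_n$, we have $a_n\le s$ and $b_n\ge t$ for large $n$. Also $\delta_n\to0$, and $h_n\to h$ uniformly on $K$. So, for large $n$ and all $z\in K$,
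\[
a_n+2\pi\delta_n\le s+2\pi\delta_n<h_n(z)<t(1-3\pi\delta_n)\le b_n(1-3\pi\delta_n).
\]
Since $|f^n(z)|=r_n^{h_n(z)}$, this says that $f^n(K)\subset C_n\subset B_n$. \qed

\begin{thebibliography}{99}

\bibitem{iB75} I.~N. Baker, The domains of normality of an entire function, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 277--283.

\bibitem{iB76} I.~N. Baker, An entire function which has wandering domains, {\it J. Austral. Math. Soc. Ser. A} 22 (1976), 173--176.

\bibitem{iB84} I.~N. Baker, Wandering domains in the iteration of entire functions, {\it Proc. London Math. Soc.} (3) 49 (1984), 563--576.

\bibitem{BeRS} A.~M. Benini, P.~J. Rippon and G.~M. Stallard, Permutable entire functions and multiply connected wandering domains, arXiv:1503.08112.

\bibitem{wB93} W. Bergweiler, Iteration of meromorphic functions, {\it Bull. Amer. Math. Soc. (N.S.)} 29 (1993), 151--188.

\bibitem{BRS} W. Bergweiler, P.~J. Rippon and G.~M. Stallard, Multiply connected wandering domains of entire functions, {\it Proc. London Math. Soc.} (3) 107 (2013), 1261--1301. Numbering refers to the 2011 preprint, arXiv:1109.1794.

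\bibitem{aE89} A.~E. Eremenko, On the iteration of entire functions, in {\it Dynamical systems and ergodic theory}, Banach Center Publ. 23, PWN, Warsaw, 1989, 339--345.

\bibitem{gF22} G.~R. Ferreira, Multiply connected wandering domains of meromorphic functions: internal dynamics and connectivity, arXiv:2108.09171.

\bibitem{FR} G.~R. Ferreira and L. Rempe, Classifying multiply connected wandering domains, arXiv:2405.12165.

\bibitem{tR95} T. Ransford, {\it Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{RS00} P.~J. Rippon and G.~M. Stallard, On sets where iterates of a meromorphic function zip towards infinity, {\it Bull. London Math. Soc.} 32 (2000), 528--536.

\bibitem{dS13} D.~J. Sixsmith, On fundamental loops and the fast escaping set, arXiv:1301.2676.

\bibitem{dS85} D. Sullivan, Quasiconformal homeomorphisms and dynamics I, {\it Ann. of Math.} (2) 122 (1985), 401--418.

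\bibitem{eT39} E.~C. Titchmarsh, {\it The theory of functions}, 2nd edition, Oxford University Press, 1939.

\bibitem{jhZ06} J.-H. Zheng, On multiply-connected Fatou components in iteration of meromorphic functions, {\it J. Math. Anal. Appl.} 317 (2006), 24--37.

\bibitem{jhZ17} J.-H. Zheng, Hyperbolic metric and multiply connected wandering domains of meromorphic functions, {\it Proc. Edinburgh Math. Soc.} (2) 60 (2017), 787--810.

\end{thebibliography}

\end{document}
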